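\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SO}{\mathcal{S}_{\mathcal{O}}}
\newcommand{\SOd}{\overline{\mathcal{S}}{}'_{\mathcal{O}}}
\newcommand{\CoL}{\Co(L^{p,q}_v(G))}
\newcommand{\Dec}{\mathcal{D}(\mathcal{Q},L^p,\ell^q_u)}

\title[Coorbit and decomposition space norms]{A pointwise comparison of wavelet coorbit and decomposition space norms}
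\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\"uhr and van Velthoven proved that the coorbit spaces of an integrably admissible dilation group are Besov-type decomposition spaces. This paper gives a short, self-contained proof of their theorem in its full generality. Each of the two norms is, up to equivalence, a weighted $L^q$-norm of a function on the dilation group, and we show that each of these two functions is dominated pointwise by finitely many right translates of the other. The argument applies directly to distributions and to all exponents at once. It uses no reproducing formula, atomic decomposition or density theorem.
\end{abstract}

\maketitle

\section{Introduction}

Every closed subgroup $H\le \mathrm{GL}(d,\RR)$ gives rise to a wavelet transform. Translations and dilations by $H$ generate the group $G=\RR^d\rtimes H$, whose quasi-regular representation on $L^2(\RR^d)$ and its matrix coefficients are
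\[
\pi(x,h)\psi=|\det h|^{-1/2}\psi(h^{-1}(\cdot-x)),\qquad
W_\psi f(x,h)=\langle f,\pi(x,h)\psi\rangle .
\]
When $W_\psi$ maps $L^2(\RR^d)$ isometrically into $L^2(G)$, the wavelet $\psi$ is said to be \emph{admissible}.

\subsection{Coorbit spaces and decomposition spaces}
There are two natural ways to measure smoothness relative to $H$. A \emph{coorbit space} \cite{FG88,FG89} requires $W_\psi f$ to lie in a weighted mixed Lebesgue space $L^{p,q}_v(G)$. A \emph{decomposition space} \cite{FGr} cuts $\widehat f$ into pieces along a cover $(h_i^{-T}Q)_{i\in I}$ and requires weighted $\ell^q$-summability of the $L^p$-norms of the corresponding parts of $f$. The main theorem of F\"uhr and van Velthoven \cite[Theorem 5.5]{FvV} says that the two constructions agree for every integrably admissible $H$ and all $p,q\in[1,\infty]$. It is restated and proved below as Theorem \ref{thm:main}.

\subsection{Related work}
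\emph{The identification theorem.}
The case of classical Besov spaces goes back to Feichtinger and Gr\"ochenig \cite{FG88}. F\"uhr and Voigtlaender \cite{FV} treated all $H$ for which $\pi$ is irreducible and square-integrable. The later classification results \cite{FK,FvVV} build on \cite{FV,FvV}, and we know of no proof for general integrably admissible groups other than the one in \cite{FvV}.

To bound the decomposition norm by the coorbit norm, both \cite{FV} and \cite{FvV} construct a special partition of unity from $\psi$ and express the pieces of $f$ as integrals of $W_\psi f$. In \cite{FvV} the norms are first compared on test functions, and two approximation results then give the general case. One comes from the atomic decomposition of the coorbit space, which rests on coefficient decay, a reproducing formula for distributions, control weights, amalgam estimates and the discretization theory of \cite{FG89,G}. The other is a dominated approximation theorem from \cite{RvVV}.

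\medskip\noindent
\emph{Origins of the method.}
The devices used here are classical. Division by a locally non-vanishing Fourier transform is Wiener's Tauberian argument. Shapiro \cite{S} and Boman \cite{B} used it to compare dilated convolutions, and it is standard for Besov spaces \cite{P}. Encoding a sequence as a step function on a group, and covering a compact set by finitely many translates of a unit neighborhood, comes from the theory of amalgam spaces \cite{F,FG89}. For the light cone, Christensen and \'Olafsson \cite[Section 5]{CO} compare the two norms using a wavelet whose Fourier transform equals one on a large set, a choice they justify by the independence of coorbit spaces from the wavelet. The cutoff $\chi$ in Proposition \ref{prop:I} plays the part of that wavelet. Finally, the expansion \eqref{eq:II}, which gives the easier inequality, is the one used in \cite{FV} and \cite[Proposition 5.3]{FvV}.

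\subsection{Aims and contributions}
The aim is to show that these devices suffice for the whole theorem. The main step replaces the integral formula of \cite{FV,FvV} by the \emph{finite} identity \eqref{eq:I} between test functions, which holds for any given partition of unity. A finite identity can be multiplied by an arbitrary distribution, so no approximation is needed. Since it holds for \emph{every} $h$ near $h_i$, it yields a pointwise inequality on $H$. The exponent $q$ and the weight then enter only through the boundedness of right translations on a weighted $L^q(H)$.

No result of \cite{FV,FvV}, of coorbit theory or of decomposition space theory is used. We need only Young's inequality and textbook facts about integration, distributions and the Fourier transform.

\subsection{Organization}
Sections \ref{sec:wavelet} and \ref{sec:decomp} define the two spaces, following \cite{FvV}, and record elementary facts about them. The comparison takes place in Section \ref{sec:ident}. Section \ref{sec:appl} lists some by-products.

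\subsection{Notation and normalization}
We put $e_x(\xi)=e^{2\pi i x\cdot\xi}$ and $\cF f(\xi)=\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$, and write $\cD(\cO)=C_c^\infty(\cO)$ for open $\cO\subset\RR^d$. For a test function $m$ and $h\in\mathrm{GL}(d,\RR)$, let $D_hm=m(h^T\cdot)$ and $\|m\|_A=\|\cF^{-1}m\|_{L^1}$. Then
\begin{equation}\label{eq:dil}
D_hD_km=D_{hk}m,\qquad \|D_hm\|_A=\|m\|_A .
\end{equation}
The group $H$ has left Haar measure $\mu_H$ and modular function $\Delta_H$, and $G$ carries the measure $|\det h|^{-1}dx\,d\mu_H(h)$. Norms may take the value $\infty$, and $1/\infty=0$. The relation $a\asymp b$ means $c^{-1}a\le b\le ca$, where $c>0$ never depends on the distribution $f$, the index $i$ or the point $h$.

\section{Wavelet transforms and coorbit spaces}\label{sec:wavelet}

\subsection{Integrably admissible dilation groups}

\begin{definition}[\cite{CFT,FvV}]
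A closed subgroup $H\le\mathrm{GL}(d,\RR)$ is \emph{integrably admissible}, with \emph{essential frequency support} $\cO\subset\RR^d$, if
\begin{enumerate}[(i)]
\item $\cO$ is open and co-null, and $\cO=H^TC$ for a compact set $C\subset\cO$;
\item the set $\{(h,\xi)\in H\times K: h^T\xi\in K\}$ is compact for every compact $K\subset\cO$.
\end{enumerate}
\end{definition}

We fix such $H$, $\cO$ and $C$. For compact $K_1,K_2\subset\cO$, the set
\[
((K_1,K_2))=\{h\in H: h^TK_1\cap K_2\neq\emptyset\}
\]
is compact, being the projection of a closed subset of the set in (ii) for $K=K_1\cup K_2$.

Wavelets are taken from $\SO=\cF^{-1}(\cD(\cO))$, which carries the topology transported from $\cD(\cO)$. Admissibility will be used only through the next lemma.

\begin{lemma}\label{lem:T}
Every admissible $\psi\in\SO$ satisfies the Tauberian condition
\begin{equation}\tag{T}\label{eq:T}
\text{for each $\xi\in\cO$ there is $k\in H$ with $\widehat\psi(k^T\xi)\ne0$.}
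\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma(\xi)=\int_H|\widehat\psi(h^T\xi)|^2\,d\mu_H(h)$. Plancherel's theorem in the variable $x$ gives $\|W_\psi f\|_{L^2(G)}^2=\int|\widehat f|^2\gamma\,d\xi$ for $f\in L^2(\RR^d)$, so $\gamma=1$ almost everywhere. For $\xi$ in a compact set $K\subset\cO$, the integrand defining $\gamma$ vanishes off the compact set $((K,\supp\widehat\psi))$. Hence $\gamma$ is continuous on $\cO$, and $\gamma=1$ everywhere on $\cO$.
\end{proof}

\subsection{Extended matrix coefficients}
Let $\SOd$ be the space of continuous conjugate-linear functionals on $\SO$. As in \cite{FvV}, it is identified with the dual $Z'(\cO)$ of $\cF(\cD(\cO))$ by letting $f$ act as $\phi\mapsto\langle f,\overline\phi\rangle$. The Fourier transform is then the bijection $\SOd\to\cD'(\cO)$ given by $\widehat f(m)=\langle f,\cF^{-1}\overline m\rangle$.

Let $f\in\SOd$ and $m,n\in\cD(\cO)$. The distribution $m\widehat f$ has compact support. Its inverse Fourier transform is therefore a smooth function of polynomial growth, and
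\begin{equation}\label{eq:PW}
\cF^{-1}(m\widehat f)(x)=\widehat f(e_xm),\qquad
\cF^{-1}(nm\widehat f)=\cF^{-1}n*\cF^{-1}(m\widehat f);
\end{equation}
see \cite[Theorems 7.19 and 7.23]{R}. For $p\in[1,\infty]$ we write, suppressing $f$ and $p$,
\[
N(m)=\|\cF^{-1}(m\widehat f)\|_{L^p}\in[0,\infty].
\]
The inequalities of Minkowski and Young give
\begin{equation}\label{eq:N}
N(m+n)\le N(m)+N(n),\qquad N(nm)\le\|n\|_A\,N(m).
\end{equation}

For $\psi\in\SO$ put $g=\overline{\widehat\psi}$. The complex conjugate of $\cF(\pi(x,h)\psi)$ is $|\det h|^{1/2}e_xD_hg$, so
\begin{equation}\label{eq:W}
W_\psi f(x,h)=|\det h|^{1/2}\widehat f(e_xD_hg)=|\det h|^{1/2}\cF^{-1}(D_hg\cdot\widehat f)(x).
\end{equation}
This function is continuous on $G$, because $(x,h)\mapsto e_xD_hg$ is continuous into $\cD(\cO)$. In particular,
\[
B(h):=N(D_hg)=|\det h|^{-1/2}\|W_\psi f(\cdot,h)\|_{L^p}
\]
is lower semicontinuous on $H$, hence measurable.

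\subsection{Coorbit spaces}
A weight $(x,h)\mapsto v(h)\in(0,\infty)$ is \emph{admissible} if $v$ is continuous and $v(hk)\le C_v\,v(h)v(k)$ for all $h,k\in H$.

\begin{definition}
Given such a weight, $p,q\in[1,\infty]$ and an admissible $\psi\in\SO$, the \emph{coorbit space} $\CoL$ consists of the $f\in\SOd$ for which
\[
\|f\|_{\CoL}=\|W_\psi f\|_{L^{p,q}_v}
=\Big\|h\mapsto |\det h|^{-1/q}\,v(h)\,\|W_\psi f(\cdot,h)\|_{L^p}\Big\|_{L^q(H)}
\]
is finite.
\end{definition}

In terms of $B$, this reads
\begin{equation}\label{eq:conorm}
\|f\|_{\CoL}=\|wB\|_{L^q(H)},\qquad w(h):=|\det h|^{\frac12-\frac1q}\,v(h).
\end{equation}
The weight $w$ is continuous, with $w(hk)\le C_vw(h)w(k)$ and $w(h)\le C_vw(hk)w(k^{-1})$. Thus, for each compact $L\subset H$,
\begin{equation}\label{eq:w}
w(hk)\asymp w(h)\qquad\text{uniformly in } h\in H,\ k\in L.
\end{equation}

\section{Decomposition spaces associated to induced covers}\label{sec:decomp}

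\subsection{Induced covers}
A countable family $(h_i)_{i\in I}$ in $H$ is \emph{well-spread} if the sets $h_iV$ cover $H$ for some relatively compact $V\subset H$, and the sets $h_iU$ are pairwise disjoint for some unit neighborhood $U\subset H$. After shrinking $U$, we may and do assume that it is open and relatively compact.

\begin{definition}
A cover $\cQ=(Q_i)_{i\in I}$ of $\cO$ is \emph{induced by $H$} if $Q_i=h_i^{-T}Q$, where $(h_i)_{i\in I}$ is well-spread and $\overline Q$ is a compact subset of $\cO$.
\end{definition}

We fix an induced cover. One observation contains all the geometry that is needed.

\begin{lemma}\label{lem:geo}
Let $K\subset\cO$ be compact and put $I_h(K)=\{i\in I: Q_i\cap h^{-T}K\ne\emptyset\}$.
\begin{enumerate}[(i)]
\item $w(h)\asymp w(h_i)$ for $h\in H$ and $i\in I_h(K)$.
\item There is a finite set $E\subset H$ such that, for every $h\in H$, there is an injection $I_h(K)\to E$, $i\mapsto k_i$, with $hk_i\in h_iU$. In particular, $\#I_h(K)\le\#E$.
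\end{enumerate}
\end{lemma}

\begin{proof}
If $\xi\in Q_i\cap h^{-T}K$, then $(h_i^{-1}h)^T$ maps $h_i^T\xi\in Q$ to $h^T\xi\in K$. So $h_i^{-1}h$ lies in the compact set $L=((\overline Q,K))$, and (i) follows from \eqref{eq:w}. Choose a finite $E$ such that the open sets $Uk^{-1}$, $k\in E$, cover $L$. Then $h_i^{-1}hk_i\in U$ for some $k_i\in E$. The map $i\mapsto k_i$ is injective because the sets $h_iU$ are disjoint.
\end{proof}

\subsection{Weights and pull-backs}
Let $\tilde v(h)=|\det h^{-1}|^{\frac12-\frac1q}v(h^{-1})=w(h^{-1})$. A \emph{pull-back} of $\tilde v$ is a function on $\cO$ of the form $u(\xi)=\tilde v(h_\xi)$, where $h_\xi\in H$ is chosen with $\xi\in h_\xi^TC$. It is discretized by $u_i=u(\xi_i)$, with arbitrary points $\xi_i\in Q_i$. For $h=h_{\xi_i}^{-1}$ we have $u_i=w(h)$ and $i\in I_h(C)$, so Lemma \ref{lem:geo}(i) gives
\begin{equation}\label{eq:u}
u_i\asymp w(h_i)=|\det h_i|^{\frac12-\frac1q}\,v(h_i).
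\end{equation}
The case $K=\overline Q$, $h=h_j$ of the lemma shows that each $Q_j$ meets boundedly many $Q_i$, and that $u_i\asymp u_j$ for these. In the usual terminology, $\cQ$ is admissible and $(u_i)$ is $\cQ$-moderate.

\begin{remark}
In \cite[Definition 4.8]{FvV}, pull-backs are written with $h_\xi^{-T}$ in place of $h_\xi^T$. With that convention one has to pull back $w$ rather than $\tilde v$. The right-hand side of \eqref{eq:u} is the weight specified at the start of \cite[Section 5]{FvV} and used throughout the proof there.
\end{remark}

\subsection{Besov-type decomposition spaces}
A \emph{bounded admissible partition of unity} (BAPU) subordinate to $\cQ$ is a family $\Phi=(\varphi_i)_{i\in I}$ in $\cD(\cO)$ such that $\varphi_i=0$ off $Q_i$, $\sum_i\varphi_i=1$ on $\cO$, and $C_\Phi:=\sup_i\|\varphi_i\|_A<\infty$.

\begin{definition}
Given a BAPU $\Phi$ and $p,q\in[1,\infty]$, the \emph{decomposition space} $\Dec$ consists of the $f\in\SOd$ for which
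\[
\|f\|_{\Dec}=\big\|\big(u_i\,\|\cF^{-1}(\varphi_i\widehat f)\|_{L^p}\big)_{i\in I}\big\|_{\ell^q}
=\big\|\big(u_iN(\varphi_i)\big)_{i\in I}\big\|_{\ell^q}
\]
is finite.
\end{definition}

The following standard fact plays no role in the comparison of norms. Its proof is included to keep the paper self-contained.

\begin{lemma}\label{lem:complete}
$\Dec$ is a Banach space.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for its norm and let $\|f\|<\infty$. If $m\in\cD(\cO)$ is supported in a compact set $K\subset\cO$, then $J=I_{\mathrm{Id}}(K)$ is finite and
\[
|\widehat f(m)|=\Big|\sum_{i\in J}\int\cF^{-1}(\varphi_i\widehat f)\,\widehat m\,dx\Big|
\le c_K\|\widehat m\|_{L^{p'}}\|f\|,\qquad \tfrac1p+\tfrac1{p'}=1 .
\]
Hence the norm is definite, and a Cauchy sequence $(f_n)$ has a weak$^*$ limit $f\in\SOd$. By \eqref{eq:PW}, $\cF^{-1}(\varphi_i\widehat{f_n})\to\cF^{-1}(\varphi_i\widehat f)$ pointwise. The Fatou property of $L^p$ and $\ell^q$ gives $\|f-f_n\|\le\liminf_{j}\|f_j-f_n\|$, which tends to $0$.
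\end{proof}

\section{Identification of coorbit and decomposition spaces}\label{sec:ident}

Fix a wavelet $\psi\in\SO$ satisfying \eqref{eq:T} and a BAPU $\Phi$ subordinate to $\cQ$. For arbitrary $f\in\SOd$ and $p\in[1,\infty]$, we compare the two functions
\[
B(h)=N(D_hg),\qquad
S(h):=\begin{cases}N(\varphi_i)&\text{if } h\in h_iU,\\ 0&\text{if } h\notin\bigcup_{i\in I}h_iU.\end{cases}
\]

\subsection{Pointwise estimate, Part I}

\begin{proposition}\label{prop:I}
There are a finite set $F\subset H$ and a constant $c>0$, independent of $f$ and $p$, such that
\[
S(h)\le c\sum_{k\in F}B(hk)\qquad\text{for all }h\in H.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:T}, the open sets $\{D_kg\ne0\}\subset\cO$, $k\in H$, cover $\cO$. So there is a finite $F\subset H$ such that $\sigma=\sum_{k\in F}|D_kg|^2$ is positive on the compact set $K=\overline U^{\,T}\overline Q\subset\cO$. Choose $\chi\in C_c^\infty(\{\sigma>0\})$ with $\chi=1$ on $K$, and put $\theta_k=\chi\,\overline{D_kg}/\sigma\in\cD(\cO)$. Then
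\[
\chi=\sum_{k\in F}\theta_k\cdot D_kg .
\]
It suffices to consider $h\in h_iU$. In that case $h^TQ_i=(h_i^{-1}h)^TQ\subset K$, so $D_h\chi=1$ on $Q_i$ and
\begin{equation}\label{eq:I}
\varphi_i=\varphi_i\cdot D_h\chi=\sum_{k\in F}\varphi_i\cdot D_h\theta_k\cdot D_{hk}g .
\end{equation}
By \eqref{eq:N} and \eqref{eq:dil}, this gives $S(h)=N(\varphi_i)\le C_\Phi\sum_{k\in F}\|\theta_k\|_A\,B(hk)$.
\end{proof}

\subsection{Pointwise estimate, Part II}

\begin{proposition}\label{prop:II}
There is a finite set $E\subset H$, independent of $f$ and $p$, such that
\[
B(h)\le\|g\|_A\sum_{k\in E}S(hk)\qquad\text{for all }h\in H.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:geo}(ii) to $K=\supp g$. Since $D_hg$ is supported in $h^{-T}K$,
\begin{equation}\label{eq:II}
D_hg=\sum_{i\in I_h(K)}D_hg\cdot\varphi_i ,
\end{equation}
and the sum is finite. By \eqref{eq:N} and \eqref{eq:dil}, $B(h)\le\|g\|_A\sum_{i\in I_h(K)}N(\varphi_i)$. Here $N(\varphi_i)=S(hk_i)$, and the $k_i$ are distinct elements of $E$.
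\end{proof}

\subsection{Isomorphism}

\begin{theorem}[{\cite[Theorem 5.5]{FvV}}]\label{thm:main}
Let $H\le\mathrm{GL}(d,\RR)$ be integrably admissible with essential frequency support $\cO$, and let $\psi\in\SO$ be any admissible wavelet. Take any cover $\cQ$ of $\cO$ induced by $H$ with a subordinate BAPU $\Phi$, any admissible weight $(x,h)\mapsto v(h)$, and any $p,q\in[1,\infty]$. If $u$ is a pull-back of $h\mapsto|\det h^{-1}|^{\frac12-\frac1q}v(h^{-1})$, then
\begin{equation}\label{eq:main}
\|f\|_{\CoL}\asymp\|f\|_{\Dec}\qquad\text{for all }f\in\SOd .
\end{equation}
Consequently $\CoL$ and $\Dec$ are the same Banach space, with equivalent norms.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:T}, both propositions apply. For $k$ in the finite set $E\cup F$ and measurable $M:H\to[0,\infty]$, the estimate \eqref{eq:w} gives
\[
\|w\,M(\cdot\,k)\|_{L^q(H)}\asymp\|(wM)(\cdot\,k)\|_{L^q(H)}=\Delta_H(k)^{-1/q}\,\|wM\|_{L^q(H)} .
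\]
Taking weighted $L^q$-norms in the propositions thus yields $\|wB\|_{L^q(H)}\asymp\|wS\|_{L^q(H)}$. The sets $h_iU$ are disjoint and all have measure $\mu_H(U)\in(0,\infty)$. On $h_iU$ we have $S=N(\varphi_i)$, and $w\asymp u_i$ by \eqref{eq:w} and \eqref{eq:u}. Together with \eqref{eq:conorm}, this shows
\[
\|f\|_{\CoL}=\|wB\|_{L^q(H)}\asymp\|wS\|_{L^q(H)}\asymp\big\|\big(u_iN(\varphi_i)\big)_{i\in I}\big\|_{\ell^q}=\|f\|_{\Dec}.
\]
So the two spaces coincide, and they are complete by Lemma \ref{lem:complete}.
\end{proof}

\section{Applications}\label{sec:appl}

The left-hand side of \eqref{eq:main} does not involve $\cQ$ or $\Phi$, and the right-hand side does not involve $\psi$. In the setting of the theorem, the space is therefore independent of all three choices. This independence was not used in the proof.

The argument also shows exactly which wavelets in $\SO$ can be used. In the next statement, both sides of \eqref{eq:main} are defined by the same formulas as before.

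\begin{corollary}
Let $\psi\in\SO$ be arbitrary, let $p\in[1,\infty]$ and $q\in(0,\infty]$, and keep the other hypotheses of Theorem \ref{thm:main}. Then \eqref{eq:main} holds if and only if $\psi$ satisfies \eqref{eq:T}.
\end{corollary}

\begin{proof}
The proof of \eqref{eq:main} used admissibility only through \eqref{eq:T}. It used the triangle inequality in $L^q(H)$ only for sums of $\#E$ or $\#F$ terms, for which the quasi-triangle inequality suffices. Conversely, suppose that \eqref{eq:T} fails at $\xi\in\cO$, and let $\widehat f=\delta_\xi$. Then $W_\psi f=0$ by \eqref{eq:W}, whereas $N(\varphi_i)>0$ for any $i$ with $\varphi_i(\xi)\neq0$.
\end{proof}

\section*{Conclusion and outlook}
The identification theorem reduces to the two finite identities \eqref{eq:I} and \eqref{eq:II}. Because the resulting estimates are pointwise, $B$ and $S$ have equivalent norms in every solid function space on $H$ on which right translations are bounded. The range $p<1$ and weights depending on $x$ lie outside \cite[Theorem 5.5]{FvV} and are not treated here. They would require a substitute for the second inequality in \eqref{eq:N}.

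\end{document}
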